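# Stable noncompactness and bubble towers for the spinorial Yamabe equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In every dimension, the positive solutions of the classical Yamabe equation form a compact set for an open and dense set of metrics. We prove that the spinorial analogue is false in all dimensions $m\ge10$. Every closed spin manifold of such a dimension carries a nonempty open set of metrics, dense in the $C^{1,\alpha}$ topology, for which the spinorial Yamabe equation has infinitely many solutions. For each of these metrics and each $k\ge1$ there is a solution made of $k$ nested bubbles. On the sphere the open set accumulates at the round metric and includes nearly round ellipsoids, for which the solutions are smooth and nowhere vanishing. No symmetry is used, and the Weyl tensor is nonzero where the solutions concentrate.

**Keywords.** Dirac operator, spinorial Yamabe equation, noncompactness, bubble tower.

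## 1. Introduction

Schoen's compactness conjecture for the Yamabe equation is true up to dimension $24$ [KMS] and false from dimension $25$ on [Br, BM]. The counterexamples are fragile, however. By the work of Li–Zhang [LZ] and Marques [Mq], compactness holds in any dimension if the Weyl tensor has no zeros. An arbitrarily small change of the metric therefore restores it.

Let $(M,g)$ be a closed Riemannian manifold of dimension $m$ with a fixed spin structure. The spinorial Yamabe equation is
$$D_g\psi=|\psi|^{2/(m-1)}\psi. \tag{1.1}$$
The energy of a solution is $\frac1{2m}\int_M|\psi|^{2m/(m-1)}$. The standard bubble has energy $E_0=\frac1{2m}(\frac m2)^m\operatorname{Vol}(S^m)$.

Several examples of noncompactness for (1.1) are known. Maalaoui [Ma] used symmetry to find solutions of unbounded energy on the round sphere. Building on [IX], Isobe, Sire and Xu [ISX] obtained blow-up for metrics of finite regularity. Wei and Xu [WX] gave smooth examples of two kinds. The first, on tori and products, come from separation of variables. The second are metrics on $S^m$, $m\ge20$, whose Weyl tensor vanishes to infinite order at the blow-up point. None of these constructions covers an open set of metrics. They leave open whether compactness holds for generic metrics, as it does in the scalar case.

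**Definition 1.1.** A smooth metric $g$ is *stably noncompact* if, for every metric in a $C^\infty$ neighborhood of $g$ and every integer $k\ge1$, equation (1.1) has a solution $\psi_k$ with energy in $\big(kE_0,(k+\frac12)E_0\big)$.

The neighborhood does not depend on $k$. For each metric in it we have $\max|\psi_k|\to\infty$, so the solution set is not compact.

Following [WX], we associate to an algebraic Weyl tensor $W$ the Hermitian endomorphism of spinors
$$\mathscr A_W=\frac16\sum_{i,j,k,l}W_{ijkl}^2-\sum_{\alpha,\beta}\omega_{\alpha\beta}\wedge\omega_{\alpha\beta},\qquad \omega_{\alpha\beta}=\sum_{i<j}W_{\alpha\beta ij}\,e^i\wedge e^j. \tag{1.2}$$
The four-form acts by Clifford multiplication. Let $g_0$ be the round metric. For a symmetric two-tensor $h$ on $S^m$, let $\dot W_h$ be the derivative of the Weyl tensor at $g_0$ in the direction $h$, and put $\mathscr A_h(x)=\mathscr A_{\dot W_h(x)}$.

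**Theorem 1.2.** *Let $m\ge10$.*

1. *On every closed spin $m$-manifold, the stably noncompact metrics form a nonempty open set. For every $\alpha<1$ it is dense among smooth metrics in the $C^{1,\alpha}$ topology.*
2. *Let $g_\sigma=g_0+\sigma h+o(\sigma)$ in $C^\infty(S^m)$, and suppose that $\mathscr A_h$ is positive definite at every point. Then $g_\sigma$ is stably noncompact for all small $\sigma>0$. For $g_\sigma$ and all nearby metrics, the solutions $\psi_k$ can be chosen smooth and nowhere vanishing.*
3. *There is an open dense set of functions $\rho\in C^\infty(S^m)$ such that the conclusions of (2) hold for the hypersurface $\{e^{s\rho(x)}x:x\in S^m\}$ whenever $s\ne0$ is small. They also hold for the ellipsoid $\sum_{i=1}^{m+1}(1+sb_i)x_i^2=1$ with $s\neq0$ small, provided no $m-2$ of the numbers $b_i$ coincide.*

Thus compactness for generic metrics fails on every closed spin manifold of dimension at least $10$. On the sphere it fails even among nowhere-vanishing solutions, and the ellipsoids give explicit real-analytic examples. In (2) and (3), the metrics $|\psi_k|^{4/(m-1)}g$ are smooth, carry a unit-length eigenspinor of eigenvalue $1$, and have volumes tending to infinity.

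Where does the dimension $10$ come from? Place a bubble with center $x$, small scale $\lambda$ and unit spinor $\gamma$ on a background spinor $u$. Up to positive constants, its energy differs from $E_0$ by
$$\lambda^4(\mathscr A_{W_g(x)}\gamma,\gamma)-\lambda^{(m-1)/2}\operatorname{Re}(\gamma,u(x)). \tag{1.3}$$
If $\mathscr A_{W_g}>0$ and $(m-1)/2>4$, this has a maximum in $\lambda$. The maximizing scale is much smaller than the length scale of $u$ when the Weyl tensor is small at that length scale. The new bubble is then a background on which the Weyl tensor is smaller still, and the process can be repeated indefinitely. Wei and Xu observed that positivity of $\mathscr A_W$ defeats Aubin's test function argument [WX, Example 5.9]. Here the same sign produces the solutions.

Bubble towers for scalar Yamabe-type equations were constructed by Morabito, Pistoia and Vaira [MPV] and, without symmetry, by Premoselli [Pr]. There the height is fixed and a parameter in the equation tends to zero. A competition between the Weyl tensor and a background solution, like that in (1.3), appears in the work of Premoselli and Vétois [PV] on sign-changing Yamabe solutions. Our first bubble comes from the perturbation method of [Is2, IX], and we use the expansion computed in [WX]. For a Baire-type multiplicity theorem with a prescribed $C^1$ coefficient, see [Xu].

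Two points need new arguments. The metric is fixed, so every estimate must be uniform in the height. Also, the force on the center of a small bubble has the same order as the square of the error in the energy norm, so the usual estimate does not suffice. We find the critical point by a topological argument that needs no nondegeneracy of the reduced energy.

We do not prove density in the $C^\infty$ topology, we do not treat $m\le9$, and we do not decide whether (1.1) is solvable in every conformal class.

Section 2 collects the facts about bubbles that we use. Section 3 describes the metrics and the approximate towers. Section 4 carries out the reduction. Section 5 finds the critical points and proves Theorem 1.2.

## 2. Preliminaries

### 2.1 Notation and conventions

Throughout, $m\ge10$ and
$$n=\frac{m-1}2>4,\qquad p=\frac mn,\qquad q=\frac m{n+1},\qquad f(\psi)=|\psi|^{1/n}\psi .$$
From now on $(\cdot,\cdot)$ is the real part of the Hermitian product and $\langle\cdot,\cdot\rangle$ is its integral. On $W^{1,q}\subset L^p$ we use
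$$\mathcal L(\psi)=\tfrac12\langle D\psi,\psi\rangle-\tfrac1p\|\psi\|_p^p,\qquad \mathcal N(\psi)=D\psi-f(\psi),\qquad L_\psi=D-f'(\psi).$$
Under a conformal change, spinors have weight $n$ and right-hand sides have weight $n+1$. With these weights, $\mathcal L$, $\mathcal N$, $L_\psi$, the pairing, and the respective $L^p$ and $L^q$ norms are invariant. Spinor bundles of different metrics are identified as in [BG]. We fix a smooth function $\chi$ with values in $[0,1]$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$.

We have the pointwise inequality
$$|f'(\psi+v)-f'(\psi)|\le C\min\{|v|^{1/n},\,|\psi|^{1/n-1}|v|\}. \tag{2.1}$$
By Hölder's inequality and the trapezoid rule, it gives
$$\|(L_\psi-L_\varphi)\phi\|_q\le C\|\psi-\varphi\|_p^{1/n}\|\phi\|_p, \tag{2.2}$$
$$\mathcal L(\psi)-\mathcal L(\varphi)=\tfrac12\langle\mathcal N(\psi)+\mathcal N(\varphi),\psi-\varphi\rangle+O(\|\psi-\varphi\|_p^p). \tag{2.3}$$

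For a finite-dimensional space $\mathcal Y\subset L^q$, put $|\phi|_{\mathcal Y}=\sup\{\langle\phi,Y\rangle:Y\in\mathcal Y,\ \|Y\|_q\le1\}$. Suppose that $L:W^{1,q}\to L^q$ is symmetric and Fredholm, and that $\mathcal Y$ pairs nondegenerately with $\ker L$. Then
$$\|\phi\|_{W^{1,q}}+\|Y\|_q\le C\big(\|L\phi-Y\|_q+|\phi|_{\mathcal Y}\big)\qquad\text{for } Y\in\mathcal Y. \tag{2.4}$$
Indeed, testing against $\ker L$ bounds $Y$, and the Fredholm property then bounds $\phi$. The estimate survives small perturbations of $L$ in operator norm. On $\mathbb R^m$ we use it with the homogeneous Sobolev space.

Weak solutions of (1.1) are of class $C^1$ [Is1, Appendix]. We need a local form of this fact.

**Lemma 2.1.** *On the unit ball, with metrics in a $C^\infty$-compact set, suppose that $Du_i=\mu_if(u_i)+Y_i$. Assume that the constants $\mu_i$ are bounded and that $Y_i$ is bounded in $C^1$. If $\|u_i-v_i\|_p\to0$ with $v_i$ bounded in $C^2$, then $u_i-v_i\to0$ in $C^1$ on the ball of radius $1/2$.*

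*Proof.* For large $i$, the potentials $\mu_i|u_i|^{1/n}$ have uniformly small $L^m$ norm on balls of a small fixed radius. The $\varepsilon$-regularity argument ([Is1, Appendix], [LT, Lemma 3.1]), which is unaffected by a bounded source, gives interior $L^\infty$ bounds. Elliptic estimates then give interior $C^{1,1/2}$ bounds, and the Arzelà–Ascoli theorem applies. ∎

### 2.2 Standard bubbles and the Weyl tensor

For $\lambda>0$ and a unit spinor $\gamma$, the standard bubble on $\mathbb R^m$ is
$$\psi_{\lambda,\gamma}(y)=\frac{m^n\lambda^n}{(\lambda^2+|y|^2)^{m/2}}\,(\lambda-y)\cdot\gamma .$$
It satisfies $\int f(\psi_{\lambda,\gamma})\,dy=\beta_m\lambda^n\gamma$ with $\beta_m>0$. These bubbles and their translates form a manifold $\mathcal M$ of solutions with energy $E_0$. We also regard them as nowhere-vanishing spinors on $S^m$. The manifold $\mathcal M$ is the product of $\mathbb R^{m+1}$ and a sphere.

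Let $H$ be a small symmetric trace-free tensor. The Dirac operator of the metric $\exp(H)$ is $D+D_1[H]+D_2[H]+\cdots$, where $D_i$ is homogeneous of degree $i$ in $H$ and
$$D_1[H]u=-\tfrac12\sum_{i,j}H_{ij}\,e_i\cdot\partial_ju-\tfrac14\operatorname{div}H\cdot u .$$
The term $D_2[H]u$ is bounded by $C(|H|^2|\nabla u|+|H||\nabla H||u|)$. The remainder is bounded by $C|H|$ times this expression. Put $(J_W)_{ij}=-\frac13W_{ikjl}y^ky^l$.

**Lemma 2.2** ([Is2, Proposition 5.1]; [WX, Lemma 5.5 and Subsection 6.2]).

1. *For $\psi\in\mathcal M$, the operator $L_\psi$ is Fredholm with kernel $T_\psi\mathcal M$.*
2. *For $\psi\in\mathcal M$, any real function $\eta$ and any trace-free $H$, one has $(D_1[H](\eta\psi),\eta\psi)=0$ pointwise.*
3. *One has $D_1[J_W]\psi_{\lambda,\gamma}=0$ and $\frac12\langle D_2[J_W]\psi_{\lambda,\gamma},\psi_{\lambda,\gamma}\rangle=\kappa_m\lambda^4(\mathscr A_W\gamma,\gamma)$, with $\kappa_m>0$.*

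The factor $\eta$ in (2) is harmless because $(e_i\cdot\psi,\psi)=0$.

### 2.3 The second variation on the round sphere

Let $H$ be the trace-free part of a symmetric two-tensor $h$ on $S^m$, and let $\psi\in\mathcal M$. Differentiating Lemma 2.2(2) along $\mathcal M$ shows that $D_1[H]\psi\perp\ker L_\psi$. Hence there is a smooth $v$ with $L_\psi v=-D_1[H]\psi$. Define
$$\widehat\Phi_h(\psi)=\tfrac12\langle D_2[H]\psi,\psi\rangle+\tfrac12\langle D_1[H]\psi,v\rangle .$$
This does not depend on the choice of $v$, and it is continuous in $(h,\psi)$.

A metric $g_0+\sigma h+o(\sigma)$ is conformal to $g_0\exp(\sigma H+o(\sigma))$ with a trace-free exponent. Expanding for this metric and using Lemma 2.2(2), we get
$$\|\mathcal N(\psi+\sigma v)\|_q=o(\sigma),\qquad \mathcal L(\psi+\sigma v)=E_0+\sigma^2\widehat\Phi_h(\psi)+o(\sigma^2), \tag{2.5}$$
locally uniformly on $\mathcal M$.

**Lemma 2.3.** *The function $\widehat\Phi_h$ tends to zero at infinity in $\mathcal M$. If $\mathscr A_h$ is positive definite at some point, then $\sup\widehat\Phi_h>0$.*

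*Proof.* By (2.3), the energy expansion in (2.5) holds for every family $\varphi=\psi+O(\sigma)$ with $\mathcal N(\varphi)=o(\sigma)$. Pulling back by the flow of a vector field for time $\sigma$, we see that $\widehat\Phi_h$ is unchanged when a Lie derivative of $g_0$ is added to $h$. It is also unchanged when a function times $g_0$ is added.

Outside a compact set, each element of $\mathcal M$ equals $\psi_{\lambda,\gamma}$, with $\lambda$ small, in stereographic coordinates $y$ that are centered and isometric at some $x\in S^m$. By the linearized construction of conformal normal coordinates, with cut-off polynomial gauge changes, we may assume that
$$|H|+|y||\nabla H|\le C|y|^2,\qquad |H-J|+|y||\nabla(H-J)|\le C|y|^3$$
on $\mathbb R^m$. Here $J=J_{\dot W_h(x)}$ and $C$ is uniform in $x$.

Lemma 2.2(3) gives $\|D_1[H]\psi\|_q\le C\||y|^2\psi\|_q=C\lambda^3$. By conformal invariance of the Fredholm estimate, $|\langle D_1[H]\psi,v\rangle|\le C\lambda^6$. Replacing $H$ by $J$ in the other term costs at most $C\int|y|^4|\psi|^2=C\lambda^5$. Therefore
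$$\widehat\Phi_h(\psi)=\kappa_m\lambda^4(\mathscr A_h(x)\gamma,\gamma)+O(\lambda^5),$$
and both claims follow. ∎

## 3. The ansatz

### 3.1 The metrics and the first bubble

We consider a sequence $\sigma\to0^+$ and a corresponding sequence of metrics $g$ of one of two types.

**Case I.** $M=S^m$ and $g=g_0+\sigma h+o(\sigma)$ in $C^\infty$.

**Case II.** A metric $g_*$ on $M$ is flat near a point $x_0$, where we use Euclidean coordinates $x$ centered at $x_0$. The tensor $h$ is compactly supported in $\mathbb R^m$, and
$$g=g_*+\sigma h_{ij}(x/\sqrt\sigma)\,dx^idx^j+O(\sigma^3)\quad\text{in }C^\infty .$$
We regard $x/\sqrt\sigma$ as a stereographic coordinate on $S^m\setminus\{P\}$, and we multiply $h$ by the round conformal factor. After a conformal change, $g=g_0+\sigma h+o(\sigma)$ smoothly on compact subsets of $S^m\setminus\{P\}$. Pointwise statements on such subsets refer to this representative.

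Put $a(x,\gamma)=\kappa_m(\mathscr A_h(x)\gamma,\gamma)$. We make three assumptions.

* **(H1)** There is a set $\mathcal M_0\subset\mathcal M$, the product of a closed ball and the sphere, with $\max_{\mathcal M_0}\widehat\Phi_h>\max\{0,\max_{\partial\mathcal M_0}\widehat\Phi_h\}$.
* **(H2)** We have $\mathscr A_h>0$ on $\Omega$. In Case I, $\Omega=S^m$. In Case II, $\Omega$ is a closed ball in $S^m\setminus\{P\}$.
* **(H3)** In Case II, $a$ is independent of $\gamma$ near $\Omega$. Moreover, $\partial_\nu(n\log a-4\log|\psi|)>0$ on $\partial\Omega$ for all $\psi\in\mathcal M_0$, where $\nu$ is the outer normal.

Fix a compact neighborhood $\Omega_0$ of $\Omega$ on which $a>0$, avoiding $P$ in Case II.

In Case I the parameter of the first bubble is $z_0=\psi\in Z=\mathcal M_0$. We set
$$U_0=\psi,\qquad \mathcal Y_0=T_\psi\mathcal M,\qquad \Psi(z_0)=\widehat\Phi_h(\psi).$$

In Case II we must also allow for harmonic spinors. Let $K=\ker D_{g_*}$ and $Z=\mathcal M_0\times\{\varphi\in K:\|\varphi\|_p\le1\}$. For $z_0=(\psi,\varphi)\in Z$, set
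$$U_0=\chi\Big(\frac{|x|}{\sigma^{1/4}}\Big)\psi+\sigma^{2/p}\Big(1-\chi\Big(\frac{|x|}{2\sigma^{1/4}}\Big)\Big)\varphi,\qquad \Psi(z_0)=\widehat\Phi_h(\psi)-\tfrac1p\|\varphi\|_p^p .$$
We take $\mathcal Y_0=\chi_ST_\psi\mathcal M\oplus\chi_MK$. Here $\chi_S$ and $\chi_M$ are fixed nonnegative cut-offs on $S^m$ and $M$, vanishing near $P$ and $x_0$ respectively. They equal $1$ outside sets so small that the two summands pair nondegenerately with $T_\psi\mathcal M$ and $K$.

In both cases $\max_Z\Psi>\max\{0,\max_{\partial Z}\Psi\}$.

**Lemma 3.1.** *Uniformly on $Z$, for $\phi\in W^{1,q}$ and $Y\in\mathcal Y_0$,*
$$\|\phi\|_p+\|Y\|_q\le C\big(\|L_{U_0}\phi-Y\|_q+|\phi|_{\mathcal Y_0}\big). \tag{3.1}$$
*There is also a spinor $V_0$ with $V_0-U_0\perp\mathcal Y_0$ such that*
$$\|V_0-U_0\|_p=O(\sigma),\qquad \|\mathcal N(V_0)\|_q=o(\sigma),\qquad \mathcal L(V_0)=E_0+\sigma^2\Psi(z_0)+o(\sigma^2).$$

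*Proof.* Choose $v$ in (2.5) orthogonal to $T_\psi\mathcal M$ in Case I and to $\chi_ST_\psi\mathcal M$ in Case II. Case I then follows from (2.4) and (2.5).

In Case II, $g\to g_*$ in $C^1(M)$. Let $\eta$ be a logarithmic cut-off, equal to $1$ for $|x|\le\sigma^{1/3}$ and to $0$ for $|x|\ge\sigma^{1/6}$, so that $\|\nabla\eta\|_m\to0$. Apply (2.4) for the Euclidean operator $L_\psi$ to $\eta\phi$, and for $D_{g_*}$ to $(1-\eta)\phi$. By (2.2), $L_{U_0}$ is a small perturbation of the model operator on each support. The commutator is $o(1)\|\phi\|_p$ in $L^q$, and $\eta Y$ and $(1-\eta)Y$ are the two components of $Y$. This proves (3.1).

Define $V_0$ by replacing $\psi$ with $\psi+\sigma v$ in $U_0$. The two summands of $V_0$ have disjoint supports. Each cut-off is made on a ball of radius comparable to $\sigma^{1/4}$, in $S^m$ or in $M$. It changes $\mathcal N$ by $O(\sigma^{n/4})=o(\sigma)$ and $\mathcal L$ by $O(\sigma^{m/4})=o(\sigma^2)$. The spinor $\sigma^{2/p}\varphi$ has energy $-\sigma^2\|\varphi\|_p^p/p$ and error $O(\sigma^{2-2/p})=o(\sigma)$. The term $O(\sigma^3)$ in the metric is negligible. Now use (2.5). ∎

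### 3.2 The small bubbles

For $x\in\Omega_0$, choose a metric conformal to $g$ that agrees with $g$ at $x$ and has zero Ricci curvature there. We take the logarithm of its conformal factor to be that of stereographic projection from $-x$, plus a quadratic polynomial of size $O(\sigma)$. In its normal coordinates $y$, the conformal class is represented by $\exp(H_x)$, where $H_x$ is trace-free and
$$H_x=O(\sigma)\ \text{ in }C^\infty\text{ jointly in }(x,y),\qquad H_x=J_{W_g(x)}+O(\sigma|y|^3). \tag{3.2}$$
We call this the *chart at $x$*. The transition maps between these charts, including their action on spinors, are uniformly smooth.

For a parameter $z=(x,\lambda,\gamma)$, with $\gamma$ a unit spinor at $x$, define
$$\varepsilon=\sigma^2\lambda^4,\qquad \theta=\varepsilon^{1/n},\qquad \ell=\lambda/\theta,\qquad \delta=(\varepsilon\theta)^{1/2},\qquad r=\ell\theta^{1/4}. \tag{3.3}$$
The length $\ell$ is the scale of a background for which the two terms of (1.3) balance. We only consider $\ell\le C$, so $\theta\to0$ and $\lambda\le C\theta$. In the chart at $x$, put
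$$U=\chi(|y|/r)\,\psi_{\lambda,\gamma},\qquad \bar U=\frac{\lambda^n}{(\lambda+|y|)^{2n}}\mathbf 1_{|y|\le r},\qquad \mathcal Y=\chi(|y|/\lambda)\,T_{\psi_{\lambda,\gamma}}\mathcal M .$$
These objects do not depend on the frame at $x$. By (2.2) and (2.4), estimate (3.1) holds for $U$ and $\mathcal Y$ when $\phi$ is supported in $\{|y|\le r\}$.

A *slow derivative* $\partial$ is any bounded combination of $\lambda\partial_\lambda$, $\partial_\gamma$ and $\ell\partial_x$. Note that the center moves at the scale $\ell$, not $\lambda$. As a spinor on $M$, $\partial U$ satisfies
$$|\partial U|\le C\frac{\ell}{\lambda+|y|}\bar U,\qquad |\nabla\partial U|\le C\theta^{-1}\lambda^{-n-1}. \tag{3.4}$$

**Lemma 3.2.** *We have $\|\mathcal N(U)\|_q=o(\delta)$ and $\|L_U\partial U\|_q=o(\delta/\theta)$. Moreover,*
$$\mathcal L(U)=E_0+\varepsilon\,a(x,\gamma)+o(\varepsilon),$$
*and the slow derivatives of the remainder are also $o(\varepsilon)$.*

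*Proof.* The cut-off is radial and $J_W(y)y=0$, so $D_1[J_{W_g(x)}]U=0$. By (3.2),
$$|\mathcal N(U)|\le Cr^{-1}\bar U\,\mathbf 1_{|y|\ge r/2}+C\sigma(\lambda+|y|)^2\bar U .$$
The two terms have $L^q$ norms $O(\theta^{3n/4})$ and $O(\sigma\lambda^3)=O(\theta^{n/2+1})$. Both are $o(\delta)$, since $\delta=\theta^{(n+1)/2}$. The spinor $L_U\partial U=\partial\mathcal N(U)$ satisfies the same bound multiplied by $\theta^{-1}$.

The Euclidean energy of $U$ is $E_0+O(\theta^{3m/4})$. The term linear in $H_x$ vanishes by Lemma 2.2(2). Replacing $H_x$ by $J_{W_g(x)}$ in the quadratic term, and dropping the higher terms, costs $C\sigma^2\int|y|^4\bar U^2=O(\varepsilon\lambda)$. Removing the cut-off in the quadratic term costs $o(\varepsilon)$. Lemma 2.2(3) now gives the expansion, because $W_g=\sigma\dot W_h+o(\sigma)$ in $C^1$.

In the chart, these integrals depend on $x$ only through $H_x$. The same bounds therefore hold after a slow derivative. ∎

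### 3.3 Admissible towers

Fix $R\ge1$ with $|\nabla_\gamma\log a|\le R$ over $\Omega_0$. Then fix $c_*\in(0,1)$ with
$$4\sqrt{1-c_*^2}>nRc_*. \tag{3.5}$$
Consider parameters $z_0\in Z$ and $z_j=(x_j,\lambda_j,\gamma_j)$ for $1\le j\le k$. Objects attached to $z_j$ carry the index $j$, and we put $\lambda_0=1$ and $\delta_0=\sigma$. For $j\ge1$ define
$$A_j=\varepsilon_ja(x_j,\gamma_j),\qquad B_j=\beta_m\lambda_j^n\big(\gamma_j,U_{j-1}(x_j)\big),$$
$$c_j=\frac{(\gamma_j,U_{j-1}(x_j))}{|U_{j-1}(x_j)|},\qquad t_j=\frac{nB_j}{4A_j}.$$
For $j\ge2$, let $\lambda_{j-1}\xi_j$ be the coordinate vector of $x_j$ in the chart at $x_{j-1}$. Let $\mathcal P_k$ be the compact set of parameters satisfying

* **(P1)** $x_1\in\Omega$, and $|\xi_j|\le R$ for $j\ge2$;
* **(P2)** $c_j\ge c_*$ for $j\ge1$;
* **(P3)** $|t_j-1|\le\frac1{16}$ for $j\ge1$.

From now on, all constants are independent of $\sigma$, $j$, $k$ and the point of $\mathcal P_k$. Every $o(\cdot)$ refers to $\sigma\to0$ and is uniform in the other variables.

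By (P1) and (P2), $B_j\asymp(\lambda_j/\lambda_{j-1})^n$. Since $\theta^{n-4}=\sigma^2\ell^4$, condition (P3) gives
$$\ell_j\asymp\lambda_{j-1},\qquad \theta_1^{\,n-4}\asymp\sigma^2,\qquad \theta_{j+1}^{\,n-4}\asymp\theta_j^{\,n},\qquad \varepsilon_{j+1}\asymp\theta_{j+1}^4\varepsilon_j. \tag{3.6}$$
In each of the sequences $\lambda_j,\theta_j,\varepsilon_j,\delta_j$, every term is therefore $o(1)$ times the preceding one.

For $j\ge1$, let $\Omega_j$ be the ball of radius $2R\lambda_j$ about $x_j$. Since $r_{j+1}=o(\lambda_j)$, all later bubbles are supported within distance $(R+o(1))\lambda_j$ of $x_j$. In particular $\operatorname{supp}U_j\subset\Omega_{j-1}$ for all $j\ge1$.

## 4. A reduction that is uniform in the height

### 4.1 The linear estimate

For $j\ge1$, let $\eta_j$ be a logarithmic cut-off in the chart at $x_j$. It equals $1$ for $|y|\le\lambda_j\theta_j^{-1/8}$ and $0$ for $|y|\ge\lambda_j\theta_j^{-1/4}$. Then $\|\nabla\eta_j\|_m=o(1)$.

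**Lemma 4.1.** *Let $V=\sum_{j=0}^kU_j+w$ with $\|w\|_p=o(1)$. For $\phi\in W^{1,q}$ and $Y_j\in\mathcal Y_j$, put*
$$e=L_V\phi-\sum_jY_j,\qquad S=\|\phi\|_p+\max_j\|Y_j\|_q .$$
*Then*
$$S\le C\Big(\|e\|_q+\sum_j|\phi|_{\mathcal Y_j}\Big). \tag{4.1}$$
*If $k\ge1$, then also*
$$\|\eta_k\phi\|_p\le C\big(\|\eta_ke\|_q+|\phi|_{\mathcal Y_k}\big)+o(S). \tag{4.2}$$

*Proof.* For $k=0$ this follows from (3.1) and (2.2), so let $k\geq1$. In this proof set $\eta_0=1$ and $\eta_{k+1}=0$, and put $\zeta_j=\eta_j-\eta_{j+1}$. These functions form a partition of unity, and each point lies in at most two of their supports $T_j$.

On $T_j$, the earlier bubbles are $O(\ell_j^{-n})$ on a ball of radius $o(\ell_j)$. The only later bubble that meets $T_j$ is $U_{j+1}$, and it does so far outside its core. Hence $\|V-U_j\|_{L^p(T_j)}=o(1)$.

We have
$$L_{U_j}(\zeta_j\phi)-Y_j=\zeta_je+\nabla\zeta_j\cdot\phi+\zeta_j\big(f'(V)-f'(U_j)\big)\phi-\eta_{j+1}Y_j+\sum_{i<j}\zeta_jY_i .$$
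On $\Omega_0$, every $Y\in\mathcal Y_i$ satisfies $|Y|\le C\lambda_i^{-n-1}\|Y\|_q$. It follows that $\sum_{i<l}\|\eta_lY_i\|_q\le C\theta_lS$ for $1\le l\le k$. For the same reason, $|\zeta_j\phi|_{\mathcal Y_j}\le|\phi|_{\mathcal Y_j}+C\theta_{j+1}S$, where the last term is absent if $j=k$. Estimate (3.1) for $U_j$ therefore gives
$$\|\zeta_j\phi\|_p+\|Y_j\|_q\le C\big(\|\zeta_je\|_q+|\phi|_{\mathcal Y_j}\big)+o(1)\|\phi\|_{L^p(T_j)}+C\theta_{\max(j,1)}S .$$
The case $j=k$ is (4.2).

Now take the $\ell^p$ norm in $j$. Since $q<p$, the $\ell^p$ norm of $\|\zeta_je\|_q$ is at most $\|e\|_q$. The last two terms contribute $o(S)$, because the overlap is bounded and $\sum\theta_j=o(1)$. This proves (4.1). ∎

### 4.2 The correction

The interaction of a small bubble with a background of size $\ell^{-n}$ is measured by
$$I=\min\{\ell^{-n}\bar U^{1/n},\ \ell^{-1}\bar U\}.$$
The two expressions agree at $|y|\asymp\ell\theta^{1/2}$. Integrating the first inside this radius and the second outside it gives
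$$\|I\|_q\le C\delta,\qquad \|\eta I\|_q\le C\theta^{(3n+1)/4}=o(\delta), \tag{4.3}$$
where $\eta$ is the cut-off of Subsection 4.1. Thus most of the interaction error lies outside the core of the bubble.

**Proposition 4.2.** *For small $\sigma$ and every $k\ge0$ there is a spinor $u_k=\sum_{j=0}^kU_j+w_k$, of class $C^1$ in the parameters near $\mathcal P_k$, such that*
$$\mathcal N(u_k)=\sum_{j=0}^kY_j^k,\qquad Y_j^k\in\mathcal Y_j,\qquad w_k\perp\mathcal Y_0,\dots,\mathcal Y_k .$$
*With $w_{-1}=0$, it satisfies*
$$\|w_k-w_{j-1}\|_p+\|Y_j^k\|_q\le C\delta_j\quad(0\le j\le k),\qquad \|\eta_j(w_k-w_{j-1})\|_p=o(\delta_j)\quad(1\le j\le k). \tag{4.4}$$
*On $\Omega_k$, for $s=0,1$,*
$$|\nabla^s(u_k-U_k)|=o(\lambda_k^{-n-s}),\qquad |\nabla^sDu_k|\le C\lambda_k^{-n-1-s}. \tag{4.5}$$

*Proof.* The linear map
$$(\phi,(Y_j))\mapsto\Big(L_V\phi-\sum_jY_j,\ \big(\langle\phi,\cdot\rangle|_{\mathcal Y_j}\big)_j\Big)$$
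has index zero, so Lemma 4.1 makes it invertible. By (2.2), the remainder $f(V+\phi)-f(V)-f'(V)\phi$ has a small Lipschitz constant on an $L^p$ ball of fixed radius. For small data, the contraction principle gives a solution that is unique in this ball and bounded by the data. Uniqueness and the implicit function theorem give the $C^1$ dependence.

For $k=0$ we take $V=V_0$ from Lemma 3.1. Then $\|u_0-V_0\|_p+\|Y_0^0\|_q=o(\sigma)$.

Suppose that $u=u_{k-1}$ has been constructed, and take $V=u+U_k$. By (4.5), $u$ and $w_{k-1}$ are $O(\ell_k^{-n})$ on $\operatorname{supp}U_k$. Hence
$$|\mathcal N(V)-\mathcal N(u)|\le|\mathcal N(U_k)|+CI_k,\qquad |w_{k-1}|_{\mathcal Y_k}\le C\varepsilon_k=o(\delta_k). \tag{4.6}$$
We solve for $\phi=w_k-w_{k-1}$ and for the increments $Y_j^k-Y_j^{k-1}$, where $Y_k^{k-1}=0$. The constraints are $\phi\perp\mathcal Y_j$ for $j<k$ and $\phi+w_{k-1}\perp\mathcal Y_k$. By Lemma 3.2, (4.3) and (4.1),
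$$\|\phi\|_p+\max_j\|Y_j^k-Y_j^{k-1}\|_q\le C\delta_k .$$
The nonlinear remainder is $O(\delta_k^{1+1/n})$, so (4.2) and (4.3) give $\|\eta_k\phi\|_p=o(\delta_k)$. Summing the increments yields (4.4).

To prove (4.5), rescale by $\lambda_k$. On a neighborhood of $\Omega_k$, the difference $u_k-U_k$ is then $o(1)$ in $L^p$, and $\sum_jY_j^k$ is $o(1)$ in $C^1$. Lemma 2.1 gives the first estimate, and the equation gives the second. This argument also applies to $k=0$.

The constants do not grow during the induction. Indeed, (4.6) uses (4.5) only with $o(1)$ replaced by $1$, so the constant in (4.4) is fixed. That fixed constant gives (4.5) again once $\sigma$ is small, independently of $k$. ∎

### 4.3 Expansion of the reduced energy

Put $F_k=\mathcal L(u_k)$.

**Proposition 4.3.** *For small $\sigma$ the following hold on $\mathcal P_k$.*

1. *At a critical point of $F_k$, the spinor $u_k$ solves (1.1).*
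2. *$F_k=(k+1)E_0+\sigma^2\Psi(z_0)+o(\sigma^2)$.*
3. *Let $1\le j\le k$, and let $\partial$ be a slow derivative in $z_j$, with all other parameters fixed. Then $\partial F_k=\partial(A_j-B_j)+o(\varepsilon_j)$.*

*Proof.* Differentiating the orthogonality conditions gives, for any derivative $\partial$ in $z_j$,
$$\partial F_k=\langle\mathcal N(u_k),\partial U_j\rangle-\langle\dot Y,w_k\rangle. \tag{4.7}$$
Here $\dot Y$ is the derivative of $Y_j^k$ with its coefficients in a normalized smooth local basis of $\mathcal Y_j$ held fixed.

*Step 1. Critical points.* Choose $j$ for which $S=\|Y_j^k\|_q$ is largest. If $j\ge1$, use the derivatives $\lambda_j\partial_{\lambda_j}$, $\partial_{\gamma_j}$ and $\lambda_j\partial_{x_j}$. If $j=0$, use $\partial_\psi$ and $\sigma^{-2/p}\partial_\varphi$.

Up to $o(1)$, the spinors $\partial U_j$ form a normalized basis of the kernel with which $\mathcal Y_j$ pairs. One of them therefore satisfies $|\langle Y_j^k,\partial U_j\rangle|\ge cS$. The pairing of $\partial U_j$ with $Y_i^k$ is at most $CS(\lambda_i/\lambda_j)^n$ for $i>j$, and at most $CS\lambda_i^{-n-1}\lambda_j^nr_j$ for $i<j$. These bounds sum to $o(S)$. The last term of (4.7) is $O(\sigma S)$. Hence $dF_k=0$ forces $S=0$, which proves (1).

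For the remaining steps fix $j\ge1$, write $u=u_{j-1}$, and drop the index $j$.

*Step 2. One bubble on the preceding tower.* We claim that
$$\mathcal L(u+U)=\mathcal L(u)+E_0+A-B+o(\varepsilon), \tag{4.8}$$
and that the slow derivatives of the remainder are $o(\varepsilon)$. We have the identity
$$\mathcal L(u+U)=\mathcal L(u)+\mathcal L(U)-\langle f(U),u\rangle+\langle Du,U\rangle-\int G(U,u),$$
where $G(U,u)=\frac1p(|U+u|^p-|U|^p-|u|^p)-(f(U),u)$. By (2.1),
$$G(0,u)=0,\qquad |\partial_UG|\le C|u|^{1+1/n},\qquad |\partial_uG|\le C|u|^{1/n}|U| .$$

We compute all these integrals in the chart at $x$, and we let the chart move with $x$. In this chart $U$ is independent of $x$, and its slow derivatives are $O(\bar U)$. The derivative $\ell\partial_x$ falls on $u$ instead. By (4.5), $u$ and $\partial u$ are $O(\ell^{-n})$, while $Du$ and $\partial Du$ are $O(\ell^{-n-1})$. So the last two terms of the identity, and their slow derivatives, are bounded by
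$$C\ell^{-n-1}\int\bar U\le C\ell^{-n-1}\lambda^nr=C\varepsilon\theta^{1/4}.$$

Since $r=o(\ell)$, (4.5) also gives $u(y)=U_{j-1}(x)+o(\ell^{-n})$ on $\operatorname{supp}U$, and this relation may be differentiated by $\ell\partial_x$. The spinor $\lambda^{-n}f(U)$ and its slow derivatives are bounded in $L^1$. Its integral is $\beta_m\gamma+o(1)$, again with slow derivatives. Thus $\langle f(U),u\rangle=B+o(\varepsilon)$ in the same sense. Lemma 3.2 completes the proof of (4.8).

*Step 3. The value of $F_k$.* The difference $u_j-(u+U)$ is $O(\delta)$ in $L^p$ and is orthogonal to $\mathcal Y_0,\dots,\mathcal Y_{j-1}$. Modulo these spaces, both $\mathcal N(u_j)$ and $\mathcal N(u+U)$ are $O(\delta)$ in $L^q$. By (2.3) and (4.8), $F_j=F_{j-1}+E_0+O(\varepsilon_j)$. Also $F_0=\mathcal L(V_0)+o(\sigma^2)$ by (2.3). Since $\sum\varepsilon_j=o(\sigma^2)$, Lemma 3.1 gives (2).

*Step 4. The slow derivatives.* Write $u_k=u+U+\phi+U_+$, where $\phi=w_k-w_{j-1}$ and $U_+=\sum_{i>j}U_i$. Now $\partial U$ again denotes the derivative as a spinor on $M$. By (4.8),
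$$\langle\mathcal N(u+U),\partial U\rangle=\partial(A-B)+o(\varepsilon).$$
We show that the three other contributions to (4.7) are $o(\varepsilon)$. Recall that $\varepsilon=\delta^2/\theta$.

First, $\|\dot Y\|_q\le C\delta/\theta$, and $\dot Y$ is supported in $\{|y|\le\lambda\}$. On that ball $w_k=w_{j-1}+\phi$ has $L^p$ norm $O(\varepsilon)+o(\delta)$, by (4.4) and (4.5). Hence $\langle\dot Y,w_k\rangle=o(\varepsilon)$.

Second, the contribution of $\phi$ is
$$\langle\phi,L_U\partial U\rangle-\int_0^1\big\langle\phi,\big(f'(U+u+s\phi)-f'(U)\big)\partial U\big\rangle\,ds .$$
Its first term is $o(\varepsilon)$ by Lemma 3.2 and (4.4). For the other term we use
$$|f'(U+u+s\phi)-f'(U)|\,\bar U\le C\big(I+\bar U^{1/n}|\phi|\big).$$
Where $|y|\le r/2$, this follows from (2.1) and $|U|\asymp\bar U$. Where $|y|\ge r/2$, it follows from the first bound in (2.1), since there $\bar U\le\ell^{-n}$ and $|\phi|^{1/n}\bar U\le\bar U^{1+1/n}+\bar U^{1/n}|\phi|$. By (3.4), it remains to bound
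$$\int\frac{\ell}{\lambda+|y|}\big(I|\phi|+\bar U^{1/n}|\phi|^2\big).$$
On $\{\eta=1\}$ the weight is at most $\theta^{-1}$, and $\phi$ has $L^p$ norm $o(\delta)$. On the complement the weight is at most $\theta^{-7/8}$, and $\|\phi\|_p\le C\delta$. By Hölder's inequality and (4.3), both parts are $o(\delta^2/\theta)$.

Third, suppose $j<k$. On $\operatorname{supp}U_+$ we have $|u_k-U_+|\le C\lambda^{-n}+|\phi|$. Moving $D$ onto $\partial U$ and using (3.4), we bound the contribution of $U_+$ by
$$C\theta^{-1}\lambda^{-n}\int\big(\lambda^{-1}+|U_+|^{1/n}+|\phi|^{1/n}\big)|U_+| .$$
The bracket is bounded in $L^m(\operatorname{supp}U_+)$, and $\|U_+\|_{m/(m-1)}\le C\lambda_{j+1}^n|\log\theta_{j+1}|$. By (3.6) the contribution is at most
$$C\theta^{-1}\varepsilon_{j+1}|\log\theta_{j+1}|\le C\varepsilon\,\theta^{-1}\theta_{j+1}^4|\log\theta_{j+1}|=o(\varepsilon).$$
This proves (3). ∎

## 5. Noncompactness for an open set of metrics

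### 5.1 Towers of every height

**Theorem 5.1.** *Consider a sequence of metrics as in Case I or Case II, and assume (H1)–(H3). For all sufficiently small $\sigma$ in the sequence and every $k\ge0$, equation (1.1) has a solution $u_k$ of the form in Proposition 4.2, with*
$$c\sigma^2\le\mathcal L(u_k)-(k+1)E_0\le C\sigma^2 .$$
*The constants $c,C>0$ and the threshold for $\sigma$ do not depend on $k$. In Case I these solutions are smooth and nowhere vanishing.*

*Proof.* We first study the boundary of $\mathcal P_k$, then find a critical point, and finally prove nonvanishing.

*Step 1. The faces of $\mathcal P_k$.* A face of level $j$ is a set on which one of (P1)–(P3), for the index $j$, holds with equality. For $j=1$, equality in (P1) means $x_1\in\partial\Omega$. We claim that at each point of such a face there is a slow derivative $X$ in $z_j$ with the following properties:

* $XF_k<0$;
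* $X$ preserves the defining functions of the other two conditions of level $j$;
* $X$ points strictly outward on a face of type (P3), and strictly inward on a face of type (P1) or (P2).

By Proposition 4.3(3), the first property follows from $X(A_j-B_j)\le-c\varepsilon_j$.

On the face $t_j=1\pm\frac1{16}$, take $X=\pm\lambda_j\partial_{\lambda_j}$. Then $Xt_j=\pm(n-4)t_j$ and $X(A_j-B_j)=\pm4A_j(1-t_j)=-A_j/4$.

On the other faces we move $x_j$ and $\gamma_j$, and we adjust $\lambda_j$ so that $t_j$ stays fixed. We have $A_j-B_j=(1-4t_j/n)A_j$. The factor is positive because $4t_j\le\frac{17}4<n$. The condition $Xt_j=0$ gives
$$(n-4)X\log A_j=nX\log a-4X\log c_j-4X\log|U_{j-1}(x_j)|. \tag{5.1}$$
It suffices to make the right-hand side uniformly negative.

If $c_j=c_*$, rotate $\gamma_j$ towards $U_{j-1}(x_j)$ at unit speed. Then $X\log c_j=\sqrt{1-c_*^2}/c_*$ and $|X\log a|\le R$. So (5.1) is negative by (3.5).

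If $|\xi_j|=R$, move $\xi_j$ radially inward at unit speed. The direction of $U_{j-1}(x_j)$ is $(1-\xi_j)\cdot\gamma_{j-1}/\sqrt{1+|\xi_j|^2}$. It rotates in a real two-plane at angular speed $(1+R^2)^{-1}$. Apply the same rotation to $\gamma_j$, so that $c_j$ is unchanged. The point $x_j$ moves at speed $o(1)$. Hence the right-hand side of (5.1) is at most
$$\frac{nR-8nR}{1+R^2}+o(1)<0 .$$

If $x_1\in\partial\Omega$, move $x_1$ along the inner normal, and rotate $\gamma_1$ with the direction of $U_0(x_1)$. Then (5.1) is negative by (H3). This proves the claim.

*Step 2. A critical point.* Let $z_*$ be a maximum point of $\Psi$. Choose $d_*>0$ with $\max_{\partial Z}\Psi<d_*<\Psi(z_*)$, and put $d=(k+1)E_0+\sigma^2d_*$. By Proposition 4.3(2), $F_k<d$ where $z_0\in\partial Z$, and $F_k>d$ where $z_0=z_*$.

Suppose that $F_k$ has no critical point in the compact set $\mathcal K=\mathcal P_k\cap\{F_k\ge d\}$. At each point of $\mathcal K$ we construct a vector $X$ with $XF_k<0$ that crosses every face through that point in the direction prescribed in Step 1.

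If the point lies on no face, use $dF_k\ne0$. Otherwise let $X_j$ be the sum of the vectors from Step 1 for the faces of level $j$ through the point, and put $X=\sum_jT^jX_j$. The defining functions of level $j$ depend only on $z_{j-1}$ and $z_j$. For large $T$, the term $T^jX_j$ therefore decides how each face of level $j$ is crossed.

These conditions on $X$ are open and convex. A partition of unity gives a smooth vector field with the same properties near $\mathcal K$.

Along its flow, $F_k$ decreases at a definite rate in $\mathcal K$, and no trajectory leaves through a face of type (P1) or (P2). Every trajectory thus reaches the closed set
$$\mathcal E=\{F_k\le d\}\cup\bigcup_j\{|t_j-1|=\tfrac1{16}\}\subset\mathcal P_k$$
and then leaves $\mathcal K$ immediately. By Ważewski's principle [Co, Chapter II], the hitting time is continuous. We obtain a retraction $\mathfrak r:\mathcal P_k\to\mathcal E$.

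Let $Q=Z\times[\frac{15}{16},\frac{17}{16}]^k$, and define $\pi:\mathcal P_k\to Q$ by $\pi=(z_0,t_1,\dots,t_k)$. This map has a continuous section $\iota$. To define it, put all centers at a fixed point $x_*\in\Omega$, take $\gamma_j=U_0(x_*)/|U_0(x_*)|$, and solve for $\lambda_1,\lambda_2,\dots$ in turn from $t_1,t_2,\dots$.

Since $\iota(\partial Q)\subset\mathcal E$, the map $\pi\circ\mathfrak r\circ\iota$ fixes $\partial Q$ pointwise. As $Q$ is a compact manifold with boundary, this map has degree one modulo $2$ and is surjective. But it omits $(z_*,1,\dots,1)$, which is a contradiction.

Hence $F_k$ has a critical point in $\mathcal K$. By Proposition 4.3 it gives a solution with the stated energy.

*Step 3. Nonvanishing in Case I.* Let $x\in S^m$. Let $j\geq1$ be the largest index with $\operatorname{dist}(x,x_j)\le\frac32R\lambda_j$, and let $j=0$ if there is none. If $j=k$, then $u_k(x)\ne0$ by (4.5).

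Otherwise put $i=j+1$ and $\tau=\operatorname{dist}(x,x_i)$. The ball $B$ of radius $\tau/10$ about $x$ lies in $\Omega_j$ and misses the supports of all bubbles after $U_i$. On $B$ we therefore have
$$u_k=U_j+U_i+o(\lambda_j^{-n})+(w_k-w_j).$$
Put $S=\lambda_j^{-n}+\lambda_i^n\tau^{-2n}$. Then $c\theta_i^{n/2}\le\tau^nS\le C$, so $\|w_k-w_j\|_p\le C\delta_i=o(\tau^nS)$. Rescale $B$ to the unit ball and divide the spinors by $S$. Lemma 2.1 then gives
$$|u_k(x)-U_j(x)-U_i(x)|=o(S).$$

On $\operatorname{supp}U_i$, in the chart at $x_i$, we have $(U_i,\gamma_i)\ge0$, and (P2) gives $(U_j,\gamma_i)\ge\frac12c_*|U_j|$. Hence $|U_j+U_i|\ge c(|U_j|+|U_i|)$ at $x$. Where the cut-off in $U_i$ differs from $1$, we have $\lambda_i^n\tau^{-2n}\le C\lambda_j^{-n}$. So in all cases $|U_j(x)+U_i(x)|\ge cS$, and $u_k(x)\ne0$.

Since $f$ is smooth away from zero, elliptic regularity shows that $u_k$ is smooth. ∎

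### 5.2 Proof of Theorem 1.2

We first pass from sequences to open sets. Let $g_\sigma$ be a family of metrics as in Case I or Case II that satisfies (H1)–(H3). We claim that $g_\sigma$ is stably noncompact for all small $\sigma$. Otherwise there are $\sigma_i\to0$ and metrics $g_i$ with $\|g_i-g_{\sigma_i}\|_{C^i}\le\sigma_i^3$, each of which lacks one of the required solutions. This sequence is again of the type considered in Theorem 5.1, which gives a contradiction. In Case I the same argument includes smoothness and nonvanishing.

*Proof of (2).* Assumption (H2) is the hypothesis, (H1) follows from Lemma 2.3, and (H3) is vacuous.

For the other two parts, call a curvature tensor *diagonal* if, in some orthonormal basis, its only nonzero components are $R_{ijij}=-R_{ijji}$. Its Weyl part is then also diagonal. Each $\omega_{\alpha\beta}$ in (1.2) is a multiple of $e^\alpha\wedge e^\beta$, so $\mathscr A_W$ is the scalar $\frac16\sum W_{ijkl}^2$.

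*Proof of (3).* Let $\rho_s=s\rho+o(s)$. The hypersurface $\{e^{\rho_s(x)}x\}$ is conformal to $g_0+d\rho_s\otimes d\rho_s$. This is Case I with $\sigma=s^2$ and $h=d\rho\otimes d\rho$.

Modulo multiples of the metric, the second fundamental form is $\pm s\nabla^2\rho+o(s)$. By the Gauss equation, $\dot W_h$ is the Weyl part of the diagonal tensor with entries $\mu_i\mu_j$, where the $\mu_i$ are the eigenvalues of $\nabla^2\rho$. For distinct indices,
$$\dot W_{ijij}+\dot W_{klkl}-\dot W_{ikik}-\dot W_{jljl}=(\mu_i-\mu_l)(\mu_j-\mu_k).$$
Hence $\mathscr A_h>0$ unless $m-1$ of the $\mu_i$ coincide.

The symmetric matrices with such an eigenvalue form a closed set of dimension $m+1$, whose codimension exceeds $m$. By jet transversality, $\nabla^2\rho$ avoids this set everywhere for an open dense set of functions $\rho$. Part (2) then applies.

For the ellipsoid, let $b=\operatorname{diag}(b_i)$. Then $\rho=-\frac12\langle bx,x\rangle$. Modulo the metric, $-\nabla^2\rho$ is the compression of $b$ to $T_xS^m$. Suppose the compression has an eigenvalue $\mu$ of multiplicity at least $m-1$. Then $b-\mu$ maps the eigenspace into the line $\mathbb Rx$, so $\dim\ker(b-\mu)\ge m-2$. This is excluded by hypothesis.

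*Proof of (1).* We first construct a tensor $h$ satisfying (H1)–(H3). Let $h_*=\phi\,dy_1^2$ on $\mathbb R^m$, where $\phi$ is supported in the unit ball and equals $y_2y_3(1+|y|^2)$ near the origin. Let $\Sigma$ be the restriction of $\nabla^2\phi$ to $e_1^\perp$.

The linearized curvature of $h_*$ has components $R_{1a1b}=-\frac12\Sigma_{ab}$, and no others apart from those given by symmetry. It is diagonal in an eigenbasis of $\Sigma$. Its Weyl part depends only on the trace-free part $\Sigma^\circ$, and $W_{1a1b}=-\frac{m-3}{2(m-2)}\Sigma^\circ_{ab}$. By $O(m-1)$-equivariance, $\mathscr A_{h_*}$ is a positive constant times $|\Sigma^\circ|^2$, in the Euclidean metric. Near the origin,
$$|\Sigma^\circ|^2=2\big(1+|y|^2+2y_2^2+2y_3^2\big)^2+O(|y|^4).$$
This polynomial is positive on a small ball $\{|y|\le r_0\}$, and its radial derivative is positive on the boundary of that ball.

Let $h_1$ be a translate of $h_*$ whose support misses the unit ball. Lemma 2.3 gives a set $\mathcal M_0$ satisfying (H1) for $h_1$. Put
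$$h=h_1+\mu\,h_*(\cdot/s),\qquad \Omega=\{|y|\le sr_0\}.$$
Then (H2) holds. On $\partial\Omega$ we have $\partial_\nu\log a\ge c/s-C$, independently of $\mu>0$. Since $|\nabla\log|\psi||$ is bounded for $\psi\in\mathcal M_0$, (H3) holds when $s$ is small. Having fixed $s$, choose $\mu$ so small that (H1) persists.

Now let $g'$ be any smooth metric on $M$. In normal coordinates at a point, $g'$ differs from the Euclidean metric by $O(|x|^2)$. Cutting off this difference on a ball of radius $r_1$ gives a metric $g_*$ that is flat near the point and satisfies $\|g_*-g'\|_{C^{1,\alpha}}=O(r_1^{1-\alpha})$.

For small $\sigma$, the metric $g_*+\sigma h_{ij}(x/\sqrt\sigma)\,dx^idx^j$ is stably noncompact. Its $C^{1,\alpha}$ distance from $g_*$ is $O(\sigma^{(1-\alpha)/2})$. This proves density, and openness holds by definition. ∎

### 5.3 The role of the dimension

**Remark 5.2.** By (3.6), the ratios of consecutive scales satisfy $\theta_{j+1}\asymp\theta_j^{(m-1)/(m-9)}$. For $m\ge10$ they decay doubly exponentially, and this makes the estimates uniform in the height. For $m\le9$, the balance $\theta^{n-4}=\sigma^2\ell^4$ has no solution with $\theta$ and $\sigma\ell^2$ both small. So $10$ is the first dimension in which the two terms of (1.3) can sustain such a tower. This is a limit of the mechanism and does not imply compactness in lower dimensions.

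## References

[BG] J.-P. Bourguignon, P. Gauduchon, Spineurs, opérateurs de Dirac et variations de métriques, Comm. Math. Phys. 144 (1992).

[Br] S. Brendle, Blow-up phenomena for the Yamabe equation, J. Amer. Math. Soc. 21 (2008).

[BM] S. Brendle, F. C. Marques, Blow-up phenomena for the Yamabe equation II, J. Differential Geom. 81 (2009).

[Co] C. Conley, *Isolated Invariant Sets and the Morse Index*, CBMS Regional Conference Series 38, Amer. Math. Soc., 1978.

[Is1] T. Isobe, Nonlinear Dirac equations with critical nonlinearities on compact spin manifolds, J. Funct. Anal. 260 (2011).

[Is2] T. Isobe, A perturbation method for spinorial Yamabe type equations on $S^m$ and its application, Math. Ann. 355 (2013).

[ISX] T. Isobe, Y. Sire, T. Xu, Non-compactness results for the spinorial Yamabe-type problems with non-smooth geometric data, J. Funct. Anal. (2024).

[IX] T. Isobe, T. Xu, Solutions of spinorial Yamabe-type problems on $S^m$: perturbations and applications, Trans. Amer. Math. Soc. 376 (2023).

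[KMS] M. Khuri, F. C. Marques, R. Schoen, A compactness theorem for the Yamabe problem, J. Differential Geom. 81 (2009).

[LT] T. Li, Z. Tang, Blow-up analysis and compactness for critical Dirac equations on $\mathbb S^n$, arXiv:2610.33507.

[LZ] Y. Y. Li, L. Zhang, Compactness of solutions to the Yamabe problem. II, Calc. Var. Partial Differential Equations 24 (2005).

[Ma] A. Maalaoui, Infinitely many solutions for the spinorial Yamabe problem on the round sphere, NoDEA 23 (2016).

[Mq] F. C. Marques, A priori estimates for the Yamabe problem in the non-locally conformally flat case, J. Differential Geom. 71 (2005).

[MPV] F. Morabito, A. Pistoia, G. Vaira, Towering phenomena for the Yamabe equation on symmetric manifolds, arXiv:1603.01538.

[Pr] B. Premoselli, Towers of bubbles for Yamabe-type equations and for the Brézis–Nirenberg problem in dimensions $n\ge7$, arXiv:2009.01515.

[PV] B. Premoselli, J. Vétois, Sign-changing blow-up for the Yamabe equation at the lowest energy level, Adv. Math. 410 (2022).

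[WX] J. Wei, T. Xu, Noncompactness and a sharp dimension threshold for the spinorial Yamabe equation, arXiv:2611.38828.

[Xu] T. Xu, Energy gaps for critical Dirac equations on spheres, arXiv:2611.16355.
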